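\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}{Property}

\begin{document}
\title{The enclosure method for the Maxwell equations\\ via the div--curl lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kar and Sini on recovering the convex hull of a Lipschitz obstacle from the impedance map of the Maxwell system. One $L^2$ argument covers impenetrable and penetrable obstacles. After normalization, the complex geometrical optics solutions tend weakly to zero in the obstacle, and by uniqueness so does the reflected solution. The div--curl lemma, which we prove in a few lines, then leaves only terms of known sign in the indicator function. No layer potentials, $L^p$ estimates or regularity results are used.
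\end{abstract}

\section{Introduction and statement of the results}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. The obstacle $D$ is a nonempty open set with Lipschitz boundary, such that $\overline D\subset\Omega$ and $\mathbb R^3\setminus\overline D$ is connected. The permittivity $\epsilon$ and the permeability $\mu$ are real functions in $L^\infty(\Omega)$, have positive lower bounds, and equal $1$ outside $D$. For a wave number $k>0$, the impenetrable obstacle problem is
\begin{equation}\label{imp}
\begin{cases}
\curl E=ikH,\quad \curl H=-ikE&\text{in }\Omega\setminus\overline D,\\
\nu\wedge E=f\ \text{ on }\partial\Omega,\qquad \nu\wedge H=0&\text{on }\partial D,
\end{cases}
\end{equation}
and the penetrable one is
\begin{equation}\label{pen}
\begin{cases}
\curl E=ik\mu H,\quad \curl H=-ik\epsilon E&\text{in }\Omega,\\
\nu\wedge E=f&\text{on }\partial\Omega.
\end{cases}
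\end{equation}
Here $\nu$ is the outer unit normal, $f$ is the tangential trace of a field in $H(\curl;\Omega)$, and solutions are sought in $H(\curl)$. As in \cite{KS}, we suppose that $k$ is not an eigenvalue, that is, $f=0$ forces $E=H=0$. The problem is then well posed, see \cite{KH,Monk}.

\medskip\noindent\textbf{Impedance Map:}
For either problem, put $\Lambda_Df:=\nu\wedge H|_{\partial\Omega}$. The same map in the absence of the obstacle, also assumed to be well defined, is written $\Lambda_\emptyset$.

\medskip\noindent\textbf{CGO solutions:}
We use the complex geometrical optics (CGO) solutions of \cite{Zhou,KS}. Fix orthogonal vectors $\rho,\rho^\perp\in\mathbb S^2$. For $\tau>0$ and $t\in\mathbb R$, let $\zeta:=-i\tau\rho+\sqrt{\tau^2+k^2}\,\rho^\perp$ and
\[
E_0:=\eta\, e^{i\zeta\cdot x-\tau t},\qquad H_0:=\theta\, e^{i\zeta\cdot x-\tau t},
\]
\[
\eta:=\frac{-(\zeta\cdot a)\zeta-k\zeta\wedge b+k^2a}{|\zeta|},\qquad
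\theta:=\frac{k\zeta\wedge a-(\zeta\cdot b)\zeta+k^2b}{|\zeta|}.
\]
Since $\zeta\cdot\zeta=k^2$, we have $\curl E_0=ikH_0$ and $\curl H_0=-ikE_0$. For \eqref{imp}, take $a=\sqrt2\rho^\perp$ and a fixed $b$ orthogonal to $\rho$ and $\rho^\perp$. For \eqref{pen}, take $b=\overline\zeta/|\zeta|$ and a fixed $a$ orthogonal to $\rho$ and $\rho^\perp$. Then $|\zeta|^2=2\tau^2+k^2$ and, as $\tau\to\infty$,
\begin{equation}\label{amp}
\begin{aligned}
\eta&=-\zeta+O(1),&\theta&=O(1)&&\text{in the impenetrable case},\\
\theta&=-\zeta+O(1),&\eta&=O(1)&&\text{in the penetrable case}.
\end{aligned}
\end{equation}

\noindent\textbf{Indicator Function:}
With the boundary integral understood as the duality pairing in Green's formula \eqref{green}, set
\[
I_\rho(\tau,t):=ik\tau\int_{\partial\Omega}(\nu\wedge E_0)\cdot\overline{(\Lambda_D-\Lambda_\emptyset)(\nu\wedge E_0)\wedge\nu}\,dS.
\]

\noindent\textbf{Support Function:}
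Let $h_D(\rho):=\sup_{x\in D}x\cdot\rho$ and $D_\delta:=\{x\in D: x\cdot\rho>h_D(\rho)-\delta\}$. In the penetrable case we require a jump of $\mu$: for some $\delta,c_0>0$,
\begin{equation}\label{jump}
\text{either}\quad 1-\mu\ge c_0\ \text{ a.e. in }D_\delta\qquad\text{or}\quad 1-\mu\le-c_0\ \text{ a.e. in }D_\delta.
\end{equation}

\begin{theorem}\label{main}
Let $\rho\in\mathbb S^2$. In the impenetrable case, and in the penetrable case under \eqref{jump}, the following hold, with constants $c,C>0$ independent of $\tau$:
\begin{align}
&|I_\rho(\tau,t)|\le Ce^{-c\tau}\ \text{ for large }\tau, &&\text{if }t>h_D(\rho),\label{m1}\\
&\liminf_{\tau\to\infty}|I_\rho(\tau,h_D(\rho))|>0,\label{m2}\\
&|I_\rho(\tau,t)|\ge Ce^{c\tau}\ \text{ for large }\tau, &&\text{if }t<h_D(\rho).\label{m3}
\end{align}
The estimate \eqref{m1} does not require \eqref{jump}.
\end{theorem}

Thus $h_D(\rho)$ is the value of $t$ separating growth from decay, and the impedance map determines the convex hull of $D$.

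Theorem \ref{main} is due to Kar and Sini \cite[Theorem 1.1]{KS}. They assume in addition that $\partial\Omega$ is $C^1$ and $\epsilon\in W^{1,\infty}(\Omega)$, and their proof for \eqref{imp} excludes the Maxwell eigenvalues of $D$. None of this is needed here. Their jump hypothesis is written as $|1-\mu|\ge C$ in $D$, and their proof treats the two cases $1-\mu>C$ and $1-\mu<-C$. Both are contained in \eqref{jump}. The hypothesis cannot be read as allowing arbitrary changes of sign, since \eqref{m2} and \eqref{m3} are then false. We give an example in the Appendix.

The enclosure method, and jump conditions of the form \eqref{jump}, originate with Ikehata \cite{Ik99,Ik00}. Zhou \cite{Zhou} treated impenetrable obstacles for the Maxwell system under a curvature condition. For the Helmholtz equation, Sini and Yoshida \cite{SY} removed such conditions by estimating the reflected solution through a weaker norm of the incident field. The proof in \cite{KS} follows that plan. It rests on the $L^p$ theory of boundary integral operators on Lipschitz surfaces, on Besov regularity, and on a Meyers type estimate for the curl. The last of these is also used for anisotropic media in \cite{KLS}. For impenetrable obstacles in the scalar case, Ikehata \cite{Ik22} found an elementary alternative, which needs a $C^{1,1}$ surface.

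Our point is that no such estimate is necessary. The only obstruction to a sign for $I_\rho$ is the pairing of the reflected electric field with the curl of the reflected magnetic field. This pairing is weakly continuous, so weak convergence of the normalized CGO solutions makes it negligible. We get no rate for the error, and the theorem asks for none. Apart from the solvability that defines $\Lambda_D$, we quote only Green's formula and the extension of $H(\curl)$ fields.

The ingredients have their own history. Lemma \ref{divcurl} is a case of the div--curl lemma of Murat and Tartar \cite{Murat,Tartar}, with its classical Fourier proof. Proposition \ref{prop} is a compactness--uniqueness argument of the usual kind. The bounds \eqref{two} are an asymptotic form of the inequalities of \cite{KSS,Ik98}. Treating the indefinite terms as a compact perturbation is familiar from the factorization and monotonicity methods \cite{KG,HPS,AG}. Concentration of the incident field on a null set is used, together with H\"older's inequality, in Ikehata's recent work on the probe method \cite{Ik26}.

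Section 2 contains the analysis common to both problems. Sections 3 and 4 finish the impenetrable and the penetrable case. The div--curl lemma is proved in Section 5. The Appendix states the two quoted facts and gives the example.

\section{The reflected solution}
We write $(u,v)_G:=\int_Gu\cdot\overline v\,dx$ and $\|u\|_G:=(u,u)_G^{1/2}$. The symbols $O$ and $o$ refer to $\tau\to\infty$. By linearity,
\begin{equation}\label{shift}
I_\rho(\tau,t)=e^{2\tau(h_D(\rho)-t)}I_\rho(\tau,h_D(\rho)).
\end{equation}
We therefore fix $t=h_D(\rho)$ and put
\[
J:=\frac{I_\rho(\tau,h_D(\rho))}{k^2\tau},\qquad m:=\|E_0\|_D+\|H_0\|_D.
\]

Let $(E,H)$ be the solution with $f=\nu\wedge E_0$. It is defined in $U$, where $U:=\Omega\setminus\overline D$ for \eqref{imp} and $U:=\Omega$ for \eqref{pen}. The reflected solution is $\tilde E:=E-E_0$, $\tilde H:=H-H_0$.

In the impenetrable case we continue both fields into $D$. For $\tilde E$ we use the bounded extension operator of Property \ref{ext}. For $\tilde H$ we set $\tilde H:=-H_0$ in $D$. This amounts to extending $H$ by zero, which preserves $H(\curl)$ because $\nu\wedge H=0$ on $\partial D$. In both cases, then,
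\[
\tilde E\in H_0(\curl;\Omega),\qquad\tilde H\in H(\curl;\Omega),
\]
where the subscript $0$ indicates zero tangential trace. Define $P,M\in L^2(\Omega)^3$ by
\begin{equation}\label{PM}
\curl\tilde E=ik(\tilde H+M),\qquad\curl\tilde H=-ik(\tilde E+P)\qquad\text{in }\Omega.
\end{equation}
Both vanish outside $D$. In $D$ we have
\begin{align}
P&=-(E_0+\tilde E),&\tilde H&=-H_0&&\text{for \eqref{imp}},\label{ci}\\
P&=(\epsilon-1)(E_0+\tilde E),&M&=(\mu-1)(H_0+\tilde H)&&\text{for \eqref{pen}}.\label{cp}
\end{align}

\begin{lemma}\label{identity}
$J=(E_0,P)_D+(H_0,M)_D$.
\end{lemma}
\begin{proof}
Since $(\Lambda_D-\Lambda_\emptyset)(\nu\wedge E_0)=\nu\wedge\tilde H$, Green's formula and \eqref{PM} give
\[
J=\frac ik\big[(\curl E_0,\tilde H)_\Omega-(E_0,\curl\tilde H)_\Omega\big]=(E_0,\tilde E+P)_\Omega-(H_0,\tilde H)_\Omega.
\]
As $\tilde E\in H_0(\curl;\Omega)$, we also have $(\curl H_0,\tilde E)_\Omega=(H_0,\curl\tilde E)_\Omega$. This says that $(E_0,\tilde E)_\Omega=(H_0,\tilde H+M)_\Omega$, and the claim follows.
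\end{proof}

\subsection{Estimates of the CGO solutions}
\begin{lemma}\label{cgo}
For large $\tau$ we have $c\tau^{-1}\le m^2\le C\tau^2$. For each $\delta>0$,
\begin{equation}\label{conc}
\|E_0\|_{D\setminus D_\delta}+\|H_0\|_{D\setminus D_\delta}=o(m).
\end{equation}
Moreover, $E_0/m$ and $H_0/m$ tend weakly to zero in $L^2(D)^3$.
\end{lemma}
\begin{proof}
With $w:=e^{\tau(x\cdot\rho-h_D(\rho))}$ we have $|E_0|=|\eta|w$ and $|H_0|=|\theta|w$. By \eqref{amp}, $m$ is comparable to $\tau\|w\|_D$. Choose $x_0\in\partial D$ with $x_0\cdot\rho=h_D(\rho)$. Being Lipschitz, $D$ contains a finite open cone with vertex $x_0$. Hence
\[
|D|\ge\|w\|_D^2\ge e^{-2}\,|D\cap B(x_0,1/\tau)|\ge c\tau^{-3},
\]
which gives the bounds on $m$. The left side of \eqref{conc} is $O(\tau e^{-\delta\tau})$, hence $o(m)$. Finally, each compact subset of the open set $D$ is disjoint from some $D_\delta$. So $E_0/m$ and $H_0/m$, which are bounded in $L^2(D)^3$, tend to zero in $L^2$ on compact subsets, and therefore weakly.
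\end{proof}

\subsection{Estimates of the lower order terms}
\begin{proposition}\label{prop}
We have $\|P\|_D+\|M\|_D=O(m)$ and
\begin{equation}\label{key}
(\tilde E,\tilde E+P)_\Omega=(\tilde H+M,\tilde H)_\Omega=o(m^2).
\end{equation}
\end{proposition}
\begin{proof}
Put $N:=m+\|\tilde E\|_U+\|\tilde H\|_U$. The equations in $U$ bound the two curls in $L^2(U)^3$ by $CN$. In the impenetrable case, the definition of the extensions gives the same bound for the fields and their curls in $D$. Thus
\begin{equation}\label{bound}
\|\tilde E\|_{H(\curl;\Omega)}+\|\tilde H\|_{H(\curl;\Omega)}+\|P\|_D+\|M\|_D\le CN.
\end{equation}

\noindent\textbf{Step 1.} We prove \eqref{key} with $N$ in place of $m$. Let $(e,h)$ be a weak limit of $(\tilde E,\tilde H)/N$ in $H_0(\curl;\Omega)\times H(\curl;\Omega)$ along some sequence $\tau_n\to\infty$. Divide \eqref{PM}--\eqref{cp} by $N$ and pass to the limit. Since $N\ge m$, the terms containing $E_0$ and $H_0$ disappear by Lemma \ref{cgo}. In the penetrable case, $(e,h)$ therefore solves \eqref{pen} with $f=0$. In the impenetrable case $h=0$ in $D$, so $\nu\wedge h=0$ on $\partial D$, and $(e,h)$ solves \eqref{imp} with $f=0$. As $k$ is not an eigenvalue, $h=0$ throughout $\Omega$ in both cases.

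Together with \eqref{bound}, this shows that $\tilde H/N\rightharpoonup0$ in $H(\curl;\Omega)$. Green's formula and Lemma \ref{divcurl} now give
\[
(\curl\tilde E,\tilde H)_\Omega=(\tilde E,\curl\tilde H)_\Omega=o(N^2).
\]
By \eqref{PM}, this is \eqref{key} with $N$ in place of $m$.

\smallskip\noindent\textbf{Step 2.} It remains to show that $N=O(m)$. By \eqref{ci}, \eqref{cp} and \eqref{bound},
\begin{align*}
(\tilde E,\tilde E+P)_\Omega&=\int_U\epsilon|\tilde E|^2dx+O(mN),\\
(\tilde H+M,\tilde H)_\Omega&=\int_U\mu|\tilde H|^2dx+O(mN).
\end{align*}
Indeed, each remainder is an integral over $D$ with a factor $E_0$ or $H_0$. Adding these and using Step 1, we find $(N-m)^2\le CmN+o(N^2)$. Hence $N=O(m)$.
\end{proof}

Lemmas \ref{identity} and \ref{cgo} and Proposition \ref{prop} give $|I_\rho(\tau,h_D(\rho))|\le C\tau m^2\le C\tau^3$. With \eqref{shift}, this proves \eqref{m1}. The next two sections show that
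\begin{equation}\label{goal}
|J|\ge c\,m^2\qquad\text{for large }\tau.
\end{equation}
Since $\tau m^2$ is bounded below, \eqref{goal} implies \eqref{m2}, and then \eqref{m3} follows from \eqref{shift}.

\section{Proof of Theorem \ref{main} for the impenetrable case}
By \eqref{amp}, $\|H_0\|_D=o(m)$ and $\|E_0\|_D=(1+o(1))m$. Since $\|M\|_D=O(m)$, Lemma \ref{identity} and \eqref{ci} give
\[
J=-\|E_0\|_D^2-(E_0,\tilde E)_D+o(m^2).
\]
By \eqref{ci} and \eqref{key},
\[
\|\tilde E\|_U^2-(\tilde E,E_0)_D=(\tilde E,\tilde E+P)_\Omega=o(m^2).
\]
Therefore
\[
J=-\|E_0\|_D^2-\|\tilde E\|_U^2+o(m^2),
\]
which proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{main} for the penetrable case}
Now $\|E_0\|_D=o(m)$ and $\|H_0\|_D=(1+o(1))m$. Put
\[
X:=((\mu-1)H_0,\tilde H)_D,\qquad A:=\int_\Omega\mu|\tilde H|^2dx,\qquad B:=\int_D\frac{(\mu-1)^2}{\mu}|H_0|^2dx.
\]
By \eqref{cp} and \eqref{key}, $A+X=(\tilde H+M,\tilde H)_\Omega=o(m^2)$. Since $\|P\|_D=O(m)$, Lemma \ref{identity} gives
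\[
J=\int_D(\mu-1)|H_0|^2dx+X+o(m^2)=\int_D(\mu-1)|H_0|^2dx-A+o(m^2).
\]
The Cauchy--Schwarz inequality gives $|X|\le(A+B)/2$, whence $0\le A\le B+o(m^2)$. We conclude that, with no assumption on the sign of $1-\mu$,
\begin{equation}\label{two}
\int_D\Big(1-\frac1\mu\Big)|H_0|^2dx-o(m^2)\le\re J\le\int_D(\mu-1)|H_0|^2dx+o(m^2).
\end{equation}
By \eqref{conc}, both integrals may be restricted to $D_\delta$, and $\|H_0\|_{D_\delta}=(1+o(1))m$.

\smallskip\noindent\textbf{Case 1.} If $1-\mu\ge c_0$ in $D_\delta$, the upper bound gives $\re J\le-(c_0-o(1))m^2$.

\smallskip\noindent\textbf{Case 2.} If $1-\mu\le-c_0$ in $D_\delta$, the lower bound gives $\re J\ge\big(\frac{c_0}{1+c_0}-o(1)\big)m^2$.

\smallskip\noindent So \eqref{goal} holds in both cases.\qed

\section{A div--curl lemma}
\begin{lemma}\label{divcurl}
If $(u_n)$ is bounded in $H_0(\curl;\Omega)$ and $v_n\rightharpoonup0$ in $H(\curl;\Omega)$, then $(u_n,\curl v_n)_\Omega\to0$.
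\end{lemma}
\begin{proof}
Extend $u_n$ by zero and $v_n$ by Property \ref{ext}. Both sequences are then bounded in $H(\curl;\mathbb R^3)$ and supported in a fixed ball, and $v_n\rightharpoonup0$. By Plancherel's theorem,
\[
(u_n,\curl v_n)_\Omega=\int_{\mathbb R^3}\hat u_n\cdot\overline{i\xi\wedge\hat v_n}\,d\xi.
\]
Only the component of $\hat u_n$ orthogonal to $\xi$ contributes to the integrand, and its length is $|\xi\wedge\hat u_n|/|\xi|$. Splitting the integral at $|\xi|=R$, we obtain
\[
|(u_n,\curl v_n)_\Omega|\le R\,\|u_n\|_{\mathbb R^3}\|\hat v_n\|_{B(0,R)}+R^{-1}\|\curl u_n\|_{\mathbb R^3}\|\curl v_n\|_{\mathbb R^3}.
\]
The $v_n$ tend weakly to zero and have a common compact support, so the $\hat v_n$ are uniformly bounded and tend to zero pointwise. By dominated convergence, the first term tends to zero for fixed $R$. The second is at most $C/R$, and $R$ is arbitrary.
\end{proof}

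\section{Appendix}
\textbf{Two facts about $H(\curl)$.} Let $G\subset\mathbb R^3$ be a bounded open set with Lipschitz boundary.

\begin{property}[{\cite[Theorems 3.29 and 3.31]{Monk}}]\label{gr}
Fields $u,v\in H(\curl;G)$ have tangential traces, which depend continuously on them, and
\begin{equation}\label{green}
(\curl u,v)_G-(u,\curl v)_G=\int_{\partial G}(\nu\wedge u)\cdot\overline{(\nu\wedge v)\wedge\nu}\,dS,
\end{equation}
the right side being a duality pairing. In particular, $\nu\wedge u$ vanishes on a component of $\partial G$ if and only if the extension of $u$ by zero has a square integrable curl near that component.
\end{property}

\begin{property}[\cite{HLZ}]\label{ext}
There is a bounded linear extension operator from $H(\curl;G)$ to $H(\curl;\mathbb R^3)$. After multiplication by a cutoff function, all the extensions are supported in one ball.
\end{property}

\noindent\textbf{A contrast that changes sign.}
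This example is not used in the proof. It shows that \eqref{jump} cannot be replaced by $|1-\mu|\ge c_0$ in $D$. A related obstacle to the method is discussed in \cite{BKS} for the $p$-Laplace equation.

Let $D=(0,1)^3$, let $\Omega$ be a ball containing $\overline D$, and take $\rho=(0,0,1)$ and $\epsilon=1$. For $n\ge1$ put $d_n:=1/n!$ and
\[
L_n:=\{x\in D: d_{n+1}<1-x_3<d_n\}.
\]
Let $\mu=2$ on $L_n$ for even $n$ and $\mu=1/2$ on $L_n$ for odd $n$, so that $|1-\mu|\ge1/2$ a.e. in $D$. Choose $k$ outside the countable set of eigenvalues. At $\tau=\tau_n:=(d_nd_{n+1})^{-1/2}$,
\[
\frac{\|H_0\|_{L_n}^2}{\|H_0\|_D^2}=\frac{e^{-2/\sqrt{n+1}}-e^{-2\sqrt{n+1}}}{1-e^{-2\tau_n}}\longrightarrow1.
\]
By \eqref{two}, $\re J$ has the sign $(-1)^n$ at $\tau_n$ for all large $n$. Next, apply \eqref{green} to $(E,H)$ and to $(E_0,H_0)$, and use $\nu\wedge E=\nu\wedge E_0$ on $\partial\Omega$. This gives
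\[
J=\int_\Omega\big(|E|^2-\mu|H|^2-|E_0|^2+|H_0|^2\big)dx,
\]
so $J$ is real. It is continuous in $\tau$ by well-posedness. Hence it has a zero between $\tau_n$ and $\tau_{n+1}$ for all large $n$. By \eqref{shift}, $I_\rho(\tau,t)$ vanishes at these points for every $t$, and both \eqref{m2} and \eqref{m3} fail.

\end{document}
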